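\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\cF}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Magnetization of interacting gases]{The thermodynamic limit of the magnetization for interacting quantum gases and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bosons or fermions with a short-range superstable interaction in a constant magnetic field $B>0$, in two or three dimensions, at any temperature $T\geq 0$. We show that the pressure is differentiable in $B$ outside a countable set. Wherever it is differentiable, the magnetization of a large sample converges to its derivative, whatever the shape of the sample. In two dimensions the same derivative gives the edge current. No spectral gap, decay of correlations or small parameter is assumed.
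\end{abstract}

\maketitle

\section{Introduction and main result}

Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\Lambda=R\Omega$ with $R$ large. We write $x_\perp=(x_1,x_2)$, and we regard planar vector fields as horizontal fields on $\R^d$ which depend only on $x_\perp$. Put $\F=\frac12(-x_2,x_1)$ and $p_\A=-i\nabla-\A$.

The particles are either bosons or fermions. Their pair potential satisfies the following condition throughout.

\begin{assumption}\label{ass}~\\
The function $v\in C^2(\R^d\setminus\{0\})$ is even and bounded below. It vanishes for $|x|\geq r_0$, and
\begin{equation}\label{eq:v}
|x|\,|\nabla v(x)|+|x|^2|\nabla^2v(x)|\leq C_0(1+|v(x)|).
\end{equation}
It is superstable \cite{Ru}: for some $c_0>0$ and all configurations,
\begin{equation}\label{eq:ss}
\sum_{1\leq i<j\leq N}v(x_i-x_j)\geq c_0\sum_cN_c^2-C_0N,
\end{equation}
where $N_c$ is the number of points in the cell $c$ of the unit lattice.
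\end{assumption}

For example, $v$ may be any even, nonnegative function in $C_c^2(\R^d)$ with $v(0)>0$. Singular repulsive cores and attractive parts are also allowed.

Fix $\mu\in\R$ and $T\geq0$. For a bounded open set $G$, consider on the Fock space over $L^2(G)$ the Hamiltonian
$$
\mathcal H_\A=\bigoplus_{N\geq0}\Big\{\sum_{i=1}^N\big(p_{\A,i}^2+V(x_i)-\mu\big)+\sum_{i<j}v(x_i-x_j)\Big\},
$$
defined through its quadratic form, with Dirichlet conditions. On $\Lambda$ and its subsets, $V=V_R$ is an arbitrary real \emph{edge potential}. By this we mean that $|V_R|\leq C_0$ and that $V_R(x)=0$ when $\dist(x,\partial\Lambda)>\sqrt R$.

A \emph{state} is a density matrix $\Gamma$ of finite energy which commutes with the particle number. With $S(\Gamma)=-\Tr\Gamma\log\Gamma$, we set
$$
\cF_\A[\Gamma]=\Tr(\mathcal H_\A\Gamma)-TS(\Gamma),\qquad E(G,\A)=\min_\Gamma\cF_\A[\Gamma].
$$
Minimizers are called \emph{equilibrium states}. For $T>0$ the only one is the Gibbs state, and for $T=0$ they are the ground states. We denote by $E_B(s)$ the value of $E(Q_s,B\F)$ for a cube $Q_s$ of side $s$ and $V=0$. The pressure is
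\begin{equation}\label{eq:P}
P(B)=-\lim_{s\to\infty}s^{-d}E_B(s).
\end{equation}

If $\sum_i\nu_i|u_i\rangle\langle u_i|$ is the one-body density matrix of a state, its current is $\bj=2\sum_i\nu_i\Re(\overline{u_i}\,p_\A u_i)$. For each $R$ we choose any equilibrium state on $\Lambda$ with $\A=B\F$, and define from its current
$$
m_R=\frac1{|\Lambda|}\int_\Lambda\F\cdot\bj\,dx,\qquad
J_R(\ba)=R^{1-d}\int_\Lambda\ba(x_\perp/R)\cdot\bj\,dx .
$$
Thus $m_R=J_R(\F)/|\Omega|$ is the orbital magnetization. For $T>0$ it equals $-|\Lambda|^{-1}\partial_BE(\Lambda,B\F)$.

Thermodynamics asserts that $m_R\to P'(B)$. For the density or the energy, the corresponding statement follows from convexity. That argument is not available here, because the free energy is not concave in $B$. Moreover, since $\F$ is of size $R$, a persistent current of total intensity one circling the sample already changes $m_R$ at leading order. Our main result is that the assertion nevertheless holds.

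\begin{theorem}\label{thm:main}~\\
The one-sided derivatives $P'_-(B)\leq P'_+(B)$ exist for every $B>0$, and they coincide outside a countable set. For every $B>0$ and every $\ba\in C^1(\R^2;\R^2)$ with $\curl\ba\geq0$,
\begin{equation}\label{eq:main}
P'_-(B)\int_\Omega\curl\ba\leq\liminf_{R\to\infty}J_R(\ba)\leq\limsup_{R\to\infty}J_R(\ba)\leq P'_+(B)\int_\Omega\curl\ba .
\end{equation}
In particular, all limit points of $m_R$ lie in $[P'_-(B),P'_+(B)]$, and
$$
\lim_{R\to\infty}m_R=P'(B)
$$
whenever $P$ is differentiable at $B$.
\end{theorem}

For ideal gases at positive temperature, the thermodynamic limit of the magnetic response is well understood \cite{ABN,Co,BCL}, and so is its relation to edge currents \cite{Ku,CMT}. Much less is known with interactions. The work \cite{MMP} concerns Boltzmann statistics and treats interactions at low activity. The closest result is due to Lampart, Moscolari, Teufel and Wessel \cite{LMTW}. They show that magnetization and edge current agree for interacting lattice fermions at $T>0$, assuming local indistinguishability of the Gibbs state, a property known at high temperature.

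To our knowledge, the problem has remained open for interacting quantum gases at low temperature and in the ground state. This is where condensation, vortex lattices and fractional Hall phases are expected. Theorem~\ref{thm:main} settles it for homogeneous continuum gases satisfying Assumption~\ref{ass}.

Our starting point is the argument by which Fournais and Helffer \cite{FH} proved strong diamagnetism for general planar domains. They use the ground state at field $B$ as a trial state at field $B+\beta$. This compares the derivative of the energy with a difference quotient, up to an error $\beta\int|\A|^2|\psi|^2$. They then choose a gauge in which $\A$ is small where $\psi$ lives. The step $\beta$ can thereby be taken so large that the leading asymptotics of the energy determines the quotient.

A gas fills the whole sample, so no gauge makes the additional potential small. We make two changes. First, we combine the gauge with a displacement of the particles, and this removes the additional potential everywhere outside a boundary layer. Second, we put the additional field in a tube carrying an integer number of flux quanta. The exterior of the tube is then unaffected, and the difference quotient can be read off from \eqref{eq:P}. The insertion of quantized flux goes back to Laughlin \cite{La}. Changes of variables have been used in a related way to differentiate free energies of classical Coulomb gases, see \cite{LS}.

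Theorem~\ref{thm:main} is proved in Section~\ref{s2}. In Section~\ref{s3} we deduce the bulk-edge correspondence in dimension two.

\section{The analysis of the magnetization}\label{s2}

For a state $\Gamma$, let $\rho$ be the one-body density, $\rho_2$ the pair density, and $\tau=\sum_i\nu_i|p_\A u_i|^2$ the kinetic energy density. Note that $|\bj|\leq2\sqrt{\rho\tau}$. Errors will be measured by
$$
e(x)=\tau(x)+\rho(x)+\int_{|x-\tilde x|\leq2r_0}\big(1+|v(x-\tilde x)|\big)\rho_2(x,\tilde x)\,d\tilde x .
$$
We write $\mathcal M=\sum_cN_c^2$, and $\#G$ for the number of unit cells meeting $G$.

\begin{lemma}[A priori estimate]\label{lem:apriori}~\\
There are $c,C>0$, independent of $G$ and of the bounded potential $\A$, such that every state on $G$ satisfies
$$
\cF_\A[\Gamma]\geq c\int_Ge\,dx+c\Tr(\mathcal M\Gamma)-C\,\#G .
$$
The constants are locally uniform in $\mu$.
\end{lemma}

\begin{proof}~\\
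Let $\mathcal N$, $\mathcal K$, $\mathcal W$ be the particle number, the kinetic energy and the interaction. Let $\mathcal W_*$ be the interaction built from $|v|$. Both $\mathcal N$ and the number of pairs at distance at most $2r_0$ are bounded by $C\mathcal M$. Since $v$ is bounded below, $\mathcal W\geq\mathcal W_*-C\mathcal M$. A convex combination of this inequality and \eqref{eq:ss} gives $\mathcal W\geq c(\mathcal W_*+\mathcal M)-C\mathcal N$. Using $\mathcal N\leq\epsilon\mathcal M+\#G/(4\epsilon)$, we arrive at
$$
\mathcal H_\A\geq c(\mathcal K+\mathcal W_*+\mathcal M)+\big(\tfrac12\mathcal K+\mathcal N\big)-C\,\#G .
$$
This proves the lemma for $T=0$. For $T>0$ and either statistics, the Gibbs variational principle gives
$$
\Tr\big((\tfrac12\mathcal K+\mathcal N)\Gamma\big)-TS(\Gamma)\geq-T\sum_{m\geq1}\frac{e^{-m/T}}m\Tr e^{-mp_\A^2/(2T)}\geq-C|G|.
$$
The last step uses the diamagnetic bound $\Tr e^{-tp_\A^2}\leq|G|(4\pi t)^{-d/2}$, see \cite{Si}.
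\end{proof}

The vacuum has zero free energy, so
\begin{equation}\label{eq:rough}
-C\,\#G\leq E(G,\A)\leq0 .
\end{equation}
Product states show that, for subsets $G_i\subset G$ at mutual distances at least $r_0$,
\begin{equation}\label{eq:sub}
E(G,\A)\leq\sum_iE(G_i,\A).
\end{equation}
Finally, by \eqref{eq:v} and Gronwall's lemma, $1+|v|$ changes by at most a constant factor on a segment $[\xi,\xi+\delta]$ with $|\delta|\leq|\xi|/2$. For such $\delta$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|v(\xi+\delta)-v(\xi)-\delta\cdot\nabla v(\xi)|\leq C\frac{|\delta|^2}{|\xi|^2}(1+|v(\xi)|)\,1_{\{|\xi|\leq2r_0\}} .
\end{equation}

\begin{prop}\label{prop:P}~\\
The limit \eqref{eq:P} exists and $0\leq P\leq C$. For every $B_0>0$, the function $P(B)+CB^2/B_0^2$ is convex on $[B_0,\infty)$.
\end{prop}

\begin{proof}~\\
By magnetic translations, $E_B(s)$ does not depend on the position of the cube. Hence \eqref{eq:sub} gives $E_B(s')\leq\lfloor s'/(s+r_0)\rfloor^dE_B(s)$. Letting $s'\to\infty$ and then $s\to\infty$, and using \eqref{eq:rough}, we get the first statement.

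Dilate an equilibrium state on $Q_s$ by the factor $t^{-1/2}$, where $|t-1|\leq\frac12$. In the field $tB$, its kinetic energy is $t$ times the original one. The particle number and the entropy do not change. By \eqref{eq:taylor} and Lemma~\ref{lem:apriori},
$$
E_{tB}(s/\sqrt t)\leq E_B(s)+(t-1)L_s+C(t-1)^2s^d,
$$
where $L_s$ is independent of $t$ and $|L_s|\leq Cs^d$. Divide by $s^d$ and pass to the limit along a subsequence. We obtain a number $L$, with $|L|\leq C$, such that
\begin{equation}\label{eq:support}
P(tB)\geq P(B)+L(t-1)-C(t-1)^2 .
\end{equation}
Since $P$ is bounded, this holds for all $t>0$ after increasing $C$. So $P(B)+CB^2/B_0^2$ has a supporting line at every point of $[B_0,\infty)$.
\end{proof}

The counterpart of \eqref{eq:sub} is the following standard localization estimate.

\begin{lemma}[Localization]\label{lem:loc}~\\
Let $\chi_i$ be finitely many real Lipschitz functions with $\sum\chi_i^2=1$ on $G$. Suppose that $\chi_iH^1_0(G)\subset H^1_0(G_i)$, with $G_i\subset G$ open. Then every state on $G$ satisfies
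\begin{align*}
\cF_\A[\Gamma]\geq{}&\sum_iE(G_i,\A)-\int\rho\sum_i|\nabla\chi_i|^2\,dx\\
&-C\iint_{|x-\tilde x|\leq r_0}\Big(1-\sum_i\chi_i(x)^2\chi_i(\tilde x)^2\Big)\rho_2(x,\tilde x)\,dx\,d\tilde x .
\end{align*}
\end{lemma}

\begin{proof}~\\
We use localization in Fock space \cite[Appendix A]{HLS}, \cite{Le}. The isometry $u\mapsto(\chi_iu)_i$ carries $\Gamma$ to a state on the tensor product of the Fock spaces over $L^2(G_i)$. Its marginals $\Gamma_i$ have $k$-body density matrices $\chi_i^{\otimes k}\Gamma^{(k)}\chi_i^{\otimes k}$, and $S(\Gamma)\leq\sum S(\Gamma_i)$ by subadditivity of the entropy. Now compare $\cF_\A[\Gamma]$ with $\sum\cF_\A[\Gamma_i]$. The IMS formula for the kinetic energy gives the first error term. The lower bound on $v$ gives the second.
\end{proof}

We next construct the flux tube and the displacement. Fix $B>0$, and let $B'\neq B$ satisfy $|B'-B|\leq\epsilon_0B$ for a small constant $\epsilon_0$. We use three lengths $s$, $\ell$ and $w=\sqrt R$, where $s$ is large, $\ell/s$ is large and $w\geq\ell$. Put
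\begin{equation}\label{eq:param}
\ell'=\ell\sqrt{B/B'},\qquad\sigma=\ell^2-\ell'^2,\qquad k=\tfrac12B\sigma=\tfrac12(B'-B)\ell'^2 .
\end{equation}
We only consider values of $\ell$ for which \emph{$k$ is an integer}. For given $B'$ they form an unbounded sequence.

From now on, constants $C$ are independent of $B',s,\ell,R$ and of the point $y$ introduced below. Constants $C_\ell$ may also depend on $B'$ and $\ell$.

For $y\in\R^2$, let $(r,\vartheta)$ be the polar coordinates of $x_\perp-y$, and let $\F_y=\F(x_\perp-y)=\frac12r^2\nabla\vartheta$. Fix a smooth convex function $\phi$ with $\phi(t)=\max(t,0)$ for $|t|\geq1$, and define
$$
n=\ell+\phi(r-\ell),\qquad\lambda(r)=\sqrt{1-\sigma/n^2},\qquad\ba_y=2B(1-\lambda)\F_y .
$$
Thus $n$ is a smoothed version of $\max(r,\ell)$.

Let $\Sigma=\{x\in\Lambda:\dist(x,\partial\Lambda)<3w\}$. Choose a smooth function $0\leq\theta\leq1$ such that $\theta=1$ on $\Lambda\setminus\Sigma$ and $|\nabla^m\theta|\leq Cw^{-m}$ for $m=1,2$. We require $\theta=0$ outside $\Lambda$ and wherever $\dist(x,\partial\Lambda)\leq w$. The displacement is
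$$
\Psi(x)=x+X(x),\qquad X=\omega\,(x_\perp-y),\qquad\omega=\theta(\lambda-1).
$$
Since $|\lambda-1|\leq C|\sigma|n^{-2}$ and $|\lambda'|+|\lambda''|\leq C|\sigma|n^{-3}$, we have
\begin{equation}\label{eq:gamma}
|\nabla X|+|\nabla^2X|\leq C\gamma,\qquad\gamma:=|\sigma|\big(n^{-2}+w^{-1}n^{-1}\big)\leq C\epsilon_0 .
\end{equation}
We fix $\epsilon_0$ so small that $|\nabla X|\leq\frac12$ and $|X|\leq\ell/2$, also when $\theta$ is replaced by $1$. Then $\Psi$ is a diffeomorphism of $\Lambda$, equal to the identity near $\partial\Lambda$, and $V\circ\Psi=V$.

We view vector potentials as $1$-forms. Since $X$ is radial, we have the exact identity
\begin{equation}\label{eq:pull}
(\mathrm{id}+tX)^*\F_y=(1+t\omega)^2\F_y .
\end{equation}

\begin{lemma}[The gauge]\label{lem:gauge}~\\
There is a smooth vector potential $\widehat\A$ such that
\begin{equation}\label{eq:tube}
\widehat\A=B'\F_y\ \text{ for }r\leq\ell'-2,\qquad\widehat\A=B\F_y+k\nabla\vartheta\ \text{ for }r\geq\ell'+2,
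\end{equation}
and such that $\alpha:=\Psi^*\widehat\A-B\F_y$ satisfies, on $\Lambda$,
\begin{equation}\label{eq:alpha}
|\alpha|\leq C_\ell\,n^{-1}1_\Sigma,\qquad|\alpha-2B\omega\F_y-\ba_y|\leq C_\ell\,n^{-3}1_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}~\\
The map $r\mapsto\lambda(r)r$ is an increasing diffeomorphism of $[0,\infty)$. Define $h$ by $h(\lambda(r)r)=B/\lambda(r)^2$, and let $\widehat\A=h(r)\F_y$. For $r\leq\ell-1$ we have $\lambda^2=B/B'$. For $r\geq\ell+1$ we have $(\lambda r)^2=r^2-\sigma$. Hence $h=B'$ on $[0,\ell'-2]$ and $h(r)=B+B\sigma/r^2$ on $[\ell'+2,\infty)$. This is \eqref{eq:tube}.

By \eqref{eq:pull},
$$
\alpha=\big\{(1+\omega)^2h((1+\omega)r)-B\big\}\F_y .
$$
On $\Lambda\setminus\Sigma$ we have $1+\omega=\lambda$, so $\alpha=0$ and $\ba_y=-2B\omega\F_y$. On $\Sigma$, the bounds \eqref{eq:alpha} are clear for $r\leq3\ell$. For $r>3\ell$,
$$
\alpha=\big(2B\omega+B\omega^2+B\sigma r^{-2}\big)\F_y .
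$$
We conclude using $|\omega|\leq C_\ell r^{-2}$ and $|2(1-\lambda)-\sigma r^{-2}|\leq C_\ell r^{-4}$.
\end{proof}

Let $\Gamma$ now be the chosen equilibrium state on $\Lambda$, and let $E=E(\Lambda,B\F)$. We pass to the gauge $B\F_y$. This changes neither $E$ nor $\rho,\rho_2,\tau,\bj$, so these do not depend on $y$. Define a unitary operator on $L^2(\Lambda)$ by
$$
(Uu)\circ\Psi=(\det D\Psi)^{-1/2}u .
$$
Let $\widehat\Gamma$ be the image of $\Gamma$ under the second quantization of $U$. We estimate $\cF_{\widehat\A}[\widehat\Gamma]$ from both sides.

\begin{lemma}\label{lem:upper}~\\
For every $y$,
$$
\cF_{\widehat\A}[\widehat\Gamma]\leq E-\int_\Lambda\ba_y\cdot\bj\,dx+C\int_\Lambda\gamma^2e\,dx+C_\ell\int_\Sigma\big(n^{-2}\rho+n^{-3}|\bj|\big)\,dx .
$$
\end{lemma}

\begin{proof}~\\
The entropy, the particle number and the energy in the potential $V$ are the same for $\Gamma$ and $\widehat\Gamma$. For $u\in H^1_0(\Lambda)$, a change of variables gives
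$$
\int_\Lambda|p_{\widehat\A}Uu|^2dx=\int_\Lambda\Big|(D\Psi)^{-T}\Big(p_{B\F_y}u-\alpha u+\tfrac i2u\nabla\log\det D\Psi\Big)\Big|^2dx .
$$
We expand to first order in $\nabla X$, $\nabla^2X$ and $\alpha$, and sum over the eigenfunctions of the one-body density matrix. The interaction energy of $\widehat\Gamma$ is $\frac12\iint v(\Psi(x)-\Psi(\tilde x))\rho_2$. We expand it by \eqref{eq:taylor}, noting that $|X(x)-X(\tilde x)|\leq C\gamma(x)|x-\tilde x|$ for $|x-\tilde x|\leq2r_0$. The result is
\begin{equation}\label{eq:expand}
\Big|\cF_{\widehat\A}[\widehat\Gamma]-E-\mathcal L(X)+\int_\Lambda\alpha\cdot\bj\,dx\Big|\leq C\int_\Lambda\big(\gamma^2e+|\alpha|^2\rho\big)\,dx,
\end{equation}
where $\mathcal L$ is linear in $X$ and does not involve $\alpha$.

To identify $\mathcal L(X)$, repeat the computation with $tX$ in place of $X$ and $B\F_y$ in place of $\widehat\A$. By \eqref{eq:pull}, $\alpha$ is then replaced by $B(2t\omega+t^2\omega^2)\F_y$. The displaced state therefore has free energy
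$$
E+t\Big(\mathcal L(X)-2B\int_\Lambda\omega\F_y\cdot\bj\,dx\Big)+\mathcal O(t^2).
$$
This is at least $E$ for both signs of $t$, so the bracket vanishes. Inserting this in \eqref{eq:expand} and using \eqref{eq:alpha} proves the lemma.
\end{proof}

For the lower bound, put
$$
\Delta_s=s^{-d}\big(E_B(s-r_0)-E_{B'}(s+2)\big).
$$
Then $|\Delta_s|\leq C$, and $\Delta_s\to P(B')-P(B)$ as $s\to\infty$. Let $Y_y$ be the set of points within distance $3s$ of $\Lambda$ which satisfy $r\leq3\ell$ and at least one of the conditions
$$
|r-\ell'|\leq3s,\qquad\dist(x,\partial\Lambda)\leq2w .
$$

\begin{lemma}\label{lem:lower}~\\
For every $y$,
$$
\cF_{\widehat\A}[\widehat\Gamma]\geq E-\Delta_s\,|\Lambda\cap\{r<\ell'\}|-C|Y_y|-\frac Cs\int_{\Lambda\cap\{r\leq3\ell\}}e\,dx .
$$
\end{lemma}

\begin{proof}~\\
Tile $\R^d$ by cubes $q$ of side $s$, and let $q^+$ be the concentric open cube of side $s+2$. Choose $\chi_q\in C_c^\infty(q^+)$ with $\sum\chi_q^2=1$ and $|\nabla\chi_q|\leq C$. Let $\mathcal Q$ be the set of those $q$ for which $q^+$ meets $\Lambda\cap\{r\leq\ell'+2\}$.

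We apply Lemma~\ref{lem:loc} to $\widehat\Gamma$. The cut-offs are $\chi_q$, $q\in\mathcal Q$, together with $(\sum_{q\notin\mathcal Q}\chi_q^2)^{1/2}$. The corresponding sets are $q^+\cap\Lambda$ and $G=\Lambda\cap\{r>\ell'+2\}$.

Both error terms come only from points $x$ with $r\leq2\ell$ which lie within distance $r_0+1$ of a face of the tiling. A given point is that close to a face for a fraction at most $C/s$ of the translates of the tiling. So, for some translate, the errors are at most $C/s$ times
$$
\int_{\{r\leq2\ell\}}\Big(\widehat\rho(x)+\int_{|x-\tilde x|\leq r_0}\widehat\rho_2(x,\tilde x)\,d\tilde x\Big)dx\leq\int_{\Lambda\cap\{r\leq3\ell\}}e\,dx .
$$
Here $\widehat\rho,\widehat\rho_2$ are the densities of $\widehat\Gamma$, and we used $|X|\leq\ell/2$ and $|\nabla X|\leq\frac12$.

Call $q\in\mathcal Q$ \emph{good} if $q^+$ is contained in
$$
\{x\in\Lambda:\ r<\ell'-2-r_0,\ \dist(x,\partial\Lambda)>w\},
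$$
and let $M$ be the number of good cubes. The other cubes of $\mathcal Q$ lie in $Y_y$. Hence
\begin{equation}\label{eq:count}
\big|Ms^d-|\Lambda\cap\{r<\ell'\}|\big|\leq|Y_y| ,
\end{equation}
and by \eqref{eq:rough} the other cubes contribute at least $-C|Y_y|$ in total. By \eqref{eq:tube}, each good cube contributes $E_{B'}(s+2)$.

Since $k$ is an integer, $e^{ik\vartheta}$ is a smooth gauge transformation on $G$. Therefore $E(G,\widehat\A)=E(G,B\F_y)$, and we have shown that
$$
\cF_{\widehat\A}[\widehat\Gamma]\geq E(G,B\F_y)+ME_{B'}(s+2)-C|Y_y|-\frac Cs\int_{\Lambda\cap\{r\leq3\ell\}}e\,dx .
$$
On the other hand, apply \eqref{eq:sub} to $G$ and to the cubes of side $s-r_0$ concentric with the good ones. This gives
$$
E\leq E(G,B\F_y)+ME_B(s-r_0).
$$
Eliminating $E(G,B\F_y)$ and using \eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]~\\
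The statements about $P'_\pm$ follow from Proposition~\ref{prop:P}. To prove \eqref{eq:main}, combine Lemmas~\ref{lem:upper} and~\ref{lem:lower}. For every $y$ we get
\begin{align}\label{eq:key}
\int_\Lambda\ba_y\cdot\bj\,dx\leq{}&\Delta_s|\Lambda\cap\{r<\ell'\}|+C|Y_y|+\frac Cs\int_{\Lambda\cap\{r\leq3\ell\}}e\,dx\nonumber\\
&+C\int_\Lambda\gamma^2e\,dx+C_\ell\int_\Sigma\big(n^{-2}\rho+n^{-3}|\bj|\big)\,dx .
\end{align}
Take a disc $D\subset\R^2$ containing the horizontal projection of $\overline\Omega$. Choose a nonnegative $\varphi\in C_c(\R^2)$ equal to $\curl\ba$ on $D$. We multiply \eqref{eq:key} by $\varphi_R(y)=\varphi(y/R)$ and integrate over $y$. Then we let $R\to\infty$ with $B',s,\ell$ fixed. Constants may now depend on $\varphi$.

Since $E\leq0$, Lemma~\ref{lem:apriori} gives
$$
\int_\Lambda(e+|\bj|)\,dx+\Tr(\mathcal M\Gamma)\leq CR^d .
$$
We also have $\#\Sigma\leq CR^{d-1}w$. By the Cauchy--Schwarz inequality,
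\begin{equation}\label{eq:layer}
\int_\Sigma\rho\,dx\leq\big(\#\Sigma\,\Tr(\mathcal M\Gamma)\big)^{1/2}\leq CR^{d-1/4},\qquad\int_\Sigma|\bj|\,dx\leq CR^{d-1/8}.
\end{equation}
For $x\in\Lambda$,
$$
\int\varphi_R\,n^{-2}dy\leq C\log R,\qquad\int n^{-3}dy\leq C,\qquad\int n^{-4}dy\leq C\ell^{-2}.
$$
Together with \eqref{eq:gamma} and \eqref{eq:layer}, this shows that the second line of \eqref{eq:key} contributes at most $R^d(C\sigma^2\ell^{-2}+o(1))$.

By Fubini's theorem, the three terms on the right of the first line contribute, respectively,
$$
R^d\Big(\pi\ell'^2\Delta_s\int_\Omega\curl\ba+o(1)\Big),\qquad\text{at most }R^d(C\ell s+o(1)),\qquad\text{at most }CR^d\ell^2/s .
$$

It remains to treat the left side. As a function of $z=x_\perp-y$, the field
$$
\ba_y-k\nabla\vartheta=\big(2B(1-\lambda)-B\sigma|z|^{-2}\big)\F(z)
$$
is odd. It is $\mathcal O(|z|^{-1})$ at the origin and $\mathcal O(|z|^{-3})$ at infinity. It is thus integrable with mean zero, and its convolution with $\varphi_R$ tends to zero uniformly.

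The field $\nabla\vartheta*\varphi$ has curl $2\pi\varphi$, so on $D$ it differs from $2\pi\ba$ by the gradient of a $C^1$ function. Gradients do not contribute: comparing $\Gamma$ with its images under the multipliers $e^{itf}$ shows that $\int\nabla f\cdot\bj=0$ for all $f\in C^1(\overline\Lambda)$. Consequently,
$$
\int\varphi_R(y)\int_\Lambda\ba_y\cdot\bj\,dx\,dy=2\pi k\,R^dJ_R(\ba)+o(R^d).
$$

We collect these estimates and divide by $\pi\ell'^2R^d$. By \eqref{eq:param}, $2k=(B'-B)\ell'^2$ and $\sigma/\ell^2=(B'-B)/B'$. Hence
$$
\limsup_{R\to\infty}\,(B'-B)J_R(\ba)\leq\Delta_s\int_\Omega\curl\ba+C\Big(\frac s\ell+\frac1s+(B'-B)^2\Big).
$$
The left side depends on neither $\ell$ nor $s$. Let $\ell\to\infty$ through the admissible values, and then $s\to\infty$. We obtain
$$
\limsup_{R\to\infty}\,(B'-B)J_R(\ba)\leq\big(P(B')-P(B)\big)\int_\Omega\curl\ba+C(B'-B)^2 .
$$
Finally, divide by $|B'-B|$. The limit $B'\downarrow B$ gives the upper bound in \eqref{eq:main}, and the limit $B'\uparrow B$ gives the lower bound. The statements about $m_R$ are the case $\ba=\F$.
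\end{proof}

\section{Application to edge currents and the quantum Hall effect}\label{s3}

In this section $d=2$, and we write $P(\mu,B)$ for the pressure. A classical thermodynamic argument in the theory of the quantum Hall effect \cite{St,Ma} has two steps. The current along the edge of a sample is identified with $\partial_BP$. Its response to the chemical potential is then $\partial_B\partial_\mu P$, which is St\v reda's expression for the bulk Hall conductance. We can now justify both steps for interacting particles.

Let $\mathbf t$ be the unit tangent to $\partial\Omega$, oriented so that $\Omega$ lies on its left. We rescale the equilibrium current by setting $\bj_R(x)=R\,\bj(Rx)$, extended by zero outside $\Omega$. This scaling preserves the total current through a curve.

\begin{theorem}\label{thm:edge}~\\
Suppose that $P(\mu,\cdot)$ is differentiable at $B>0$. Then, for every $\ba\in C_c^\infty(\R^2;\R^2)$,
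$$
\lim_{R\to\infty}\int\ba\cdot\bj_R\,dx=I(\mu,B)\int_{\partial\Omega}\ba\cdot\mathbf t\,d\mathcal H^1,
$$
where
$$
I(\mu,B)=\partial_BP(\mu,B)=\lim_{R\to\infty}m_R .
$$
\end{theorem}

\begin{proof}~\\
We have $\int\ba\cdot\bj_R=J_R(\ba)$. For large $c$, Theorem~\ref{thm:main} applies to both $\ba+c\F$ and $c\F$. Subtracting gives $J_R(\ba)\to\partial_BP\int_\Omega\curl\ba$, and Green's formula finishes the proof.
\end{proof}

So, on the macroscopic scale, the current vanishes in the bulk and has the same intensity $I$ along every boundary component. This intensity depends neither on the edge potential nor on the choice of ground state.

The pressure is convex in $\mu$, being a limit of suprema of affine functions. The bulk density is $\bar\rho=\partial_\mu P$, defined for each $B$ outside a countable set of $\mu$.

\begin{theorem}\label{thm:hall}~\\
For every $T\geq0$,
\begin{equation}\label{eq:streda}
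\partial_\mu I=\partial_B\bar\rho
\end{equation}
in the sense of distributions on $\R\times(0,\infty)$.

Suppose in addition that the gas has a plateau of filling factor $\nu\in\R$. By this we mean that $\bar\rho=\nu B/(2\pi)$ for $\mu\in(\mu_1,\mu_2)$ and $B$ in an open interval $\mathcal B\subset(0,\infty)$. Then, for all but countably many $B\in\mathcal B$, the edge current exists for every $\mu\in[\mu_1,\mu_2]$, and
\begin{equation}\label{eq:hall}
I(\mu,B)-I(\mu_1,B)=\frac\nu{2\pi}(\mu-\mu_1).
\end{equation}
\end{theorem}

\begin{proof}~\\
By convexity in $\mu$ and by \eqref{eq:support}, whose constants are locally uniform in $\mu$, the pressure is locally Lipschitz in $(\mu,B)$. Thus $I$ and $\bar\rho$ are its distributional derivatives, and \eqref{eq:streda} follows.

On a plateau,
$$
P(\mu,B)=P(\mu_1,B)+\frac{\nu B}{2\pi}(\mu-\mu_1).
$$
Hence $P(\mu,\cdot)$ is differentiable at $B\in\mathcal B$ whenever $P(\mu_1,\cdot)$ is. Differentiating in $B$ and applying Theorem~\ref{thm:edge} gives \eqref{eq:hall}.
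\end{proof}

\begin{remark}~\\
Equalities of the type in Theorems~\ref{thm:edge} and~\ref{thm:hall} were obtained for independent particles in \cite{Ku,CMT}, and under a locality hypothesis on the Gibbs state in \cite{LMTW}. Here the temperature and the strength of the interaction are arbitrary, and $\nu$ may be fractional. We do not prove that plateaus occur.

Our method uses $B>0$, the finite range of $v$, and translation invariance in the bulk. It therefore does not cover Coulomb tails or lattice models, nor the bulk potentials allowed in \cite{CMT}. In dimension three it determines the magnetic moment along the field, but not the full distribution of the current.
\end{remark}

\end{document}
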